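\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[The Minkowski--Hlawka theorem for sets of infinite volume]
{The Minkowski--Hlawka theorem \\ for sets of infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

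\begin{abstract}
We show that in dimension $n\ge3$ the volume condition in the Minkowski--Hlawka theorem can be localized. For each $\eps\in(0,1)$ there is a function $\Psi$ such that every Borel set having volume at most $1-\eps$ in each annulus $T\le|y|<\Psi(T)$ has an admissible lattice of determinant at most $1$. It follows that there is a divergent series with the following property: every Borel set whose volumes in the dyadic shells are dominated by its terms is of finite type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Admissible lattices and sets of finite type}
Given a set $S\subset\RR^n$, a lattice in $\RR^n$ is called \emph{$S$-admissible} if none of its nonzero points lies in $S$. The set $S$ is of \emph{finite type} if such a lattice exists. Deciding which unbounded sets are of finite type is a basic problem in the geometry of numbers, going back to Mahler \cite{Ma}. For general sets, the main tool is the Minkowski--Hlawka theorem \cite{Hl,Si}: a Borel set of volume less than $1$ has an admissible lattice of determinant $1$. Thus all sets of finite volume are of finite type. The constant $1$ has been improved (see, for example, \cite{Sc2}), but these results still require the volume to be finite. They are proved by finding a set of admissible lattices of positive measure, and by theorems of Rogers \cite{Ro} and Schmidt \cite{Sc1}, a Borel set of infinite volume contains infinitely many points of almost every lattice (see also \cite{AG}).

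Many special sets of infinite volume are nevertheless of finite type. For instance, if $s,t>0$ and $s+t=1$, then every $(s,t)$-badly approximable vector gives a lattice that is admissible for
$$\big\{y\in\RR^3:\max\{|y_1|^{1/s},|y_2|^{1/t}\}\cdot\max\{1,|y_3|\}<c\big\}$$
for some $c>0$. Such lattices have been constructed by means of games and Cantor sets, starting with Schmidt \cite{Sc3}. Several weights were treated simultaneously by Badziahin, Pollington and Velani \cite{BPV} and by An \cite{An}. For higher dimensions see \cite{BNY,Wu}, and for the multiplicative setting see \cite{Ba}. All these constructions rely heavily on the shape of the set to be avoided. This leaves the question of whether a condition on volume alone can guarantee finite type while allowing the total volume to be infinite. We know of no earlier result of this kind in any dimension.

\subsection{Localizing the volume condition}
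We answer this question affirmatively for $n\ge3$. For $S\subset\RR^n$ and $0\le T\le T'$, write
$$S[T,T')=\{y\in S:T\le|y|<T'\},$$
where $|\cdot|$ is the Euclidean norm. The space $\GL_n(\RR)/\GL_n(\ZZ)$ of lattices in $\RR^n$ has dimension $n^2$.

\begin{theorem}\label{T:main}
Let $n\ge3$ and $\eps\in(0,1)$. There is a nondecreasing function $\Psi:[0,\infty)\to(0,\infty)$ with $\Psi(T)>T$ such that the following holds. If a Borel set $S\subset\RR^n$ satisfies
\begin{equation}\label{E:hyp}
\vol S[T,\Psi(T))\le1-\eps, \qquad \forall T\ge0,
\end{equation}
then there is an $S$-admissible lattice of determinant at most $1$. Moreover, the set of such lattices has Hausdorff dimension $n^2$.
\end{theorem}

The function $\Psi$ depends only on $n$ and $\eps$, and no regularity is required of $S$. In terms of dyadic shells, the theorem has the following consequence, which also allows countably many sets to be avoided at once.

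\begin{corollary}\label{C:div}
Let $n\ge3$. There is a nonincreasing sequence $(\varphi_m)_{m\ge0}$ of positive numbers with $\sum\varphi_m=\infty$ such that the following holds. Let $S_1,S_2,\ldots$ be Borel subsets of $\RR^n$ with
$$\sup_{m\ge0}\varphi_m^{-1}\vol S_l[2^m,2^{m+1})<\infty, \qquad \forall l\ge1.$$
Then the lattices having only finitely many points in each $S_l$ form a set of Hausdorff dimension $n^2$. In particular, each $S_l$ is of finite type.
\end{corollary}

Slow growth of $\vol S[0,T)$ would not be enough here, since a union of balls with radii tending to infinity meets every lattice, however far apart the balls are placed. Our proof gives no explicit $\Psi$. We do not know whether $\Psi$ can grow linearly, or whether Theorem \ref{T:main} holds for $n=2$.

\subsection{Relationship to equidistribution}
The lattices containing a given point $y\ne0$ form a union of submanifolds of codimension $n$ in the space of lattices, and they equidistribute as $|y|\to\infty$. Theorem \ref{T:main} rests on the fact that this equidistribution is uniform over all test functions that are products of arbitrary bounded measurable functions of finitely many lattice vectors (Proposition \ref{P:main}). In other words, no condition imposed separately on the short vectors of a lattice can noticeably change the intensity of its very long vectors.

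This property is sensitive to the setting. It is lost if vectors of the dual lattice $\Lambda^*$ are also tested, as the next statement shows.

\begin{proposition}\label{P:dual}
Let $n\ge2$ and $c>0$, and let $\Psi$ be any nondecreasing function with $\Psi(T)>T$. There is an open set $S\subset\RR^n$ with $\vol S[T,\Psi(T))\le c$ for all $T\ge0$, such that $S\cap(\Lambda\cup\Lambda^*)$ is infinite for every lattice $\Lambda$.
\end{proposition}

The dual of a planar lattice of determinant $1$ is its rotation through a right angle. Taking the union of $S$ with its rotated copy, we see that the analogue of Theorem \ref{T:main} for planar lattices of determinant exactly $1$ is false.

\subsection{On the proof of Theorem \ref{T:main}}
We pass through the annuli one at a time and show that a fixed proportion of the surviving lattices survives the next step. Recursive estimates of this type are familiar from \cite{PS,BPV,An}. The difficulty is that the set of survivors has no regularity at any scale, so that it might consist entirely of lattices meeting the next part of $S$.

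To exclude this, we show that averages over the lattices through $y$ are controlled by a Gowers norm. This is where $n\ge3$ is needed. The inverse theorem of Green, Tao and Ziegler \cite{GTZ} then lets us replace the measurable functions by functions on nilmanifolds. For these, the equidistribution theorem of Green and Tao \cite{GT} reduces the problem to an elementary fact about polynomials on the space of matrices (Lemma \ref{L:poly}).

Section \ref{S:2} transfers these two theorems from the integers to Euclidean spaces. Theorem \ref{T:main} is deduced from Proposition \ref{P:main} in Section \ref{S:3}, and that proposition is proved in Section \ref{S:4}.

\section{Nilfunctions on Euclidean spaces}\label{S:2}

A \emph{nilmanifold} is a quotient $G/\Gamma$, where $G$ is a connected, simply connected nilpotent Lie group and $\Gamma$ is a lattice in $G$. It is compact, and we equip it with its invariant probability measure. A map $p:\RR^d\to G$ is \emph{polynomial} if $\log p$ is a polynomial with values in the Lie algebra $\fg$, and its \emph{degree} is that of $\log p$. By the Baker--Campbell--Hausdorff formula, products and inverses of polynomial maps of bounded degree are polynomial of bounded degree.

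\begin{definition}
A \emph{nilfunction} on $\RR^d$ is a function $x\mapsto F(p(x)\Gamma)$, where $G/\Gamma$ is a nilmanifold, $F:G/\Gamma\to\RR$ is continuous and $p:\RR^d\to G$ is polynomial. A family of nilfunctions is \emph{bounded} if its members can be written using finitely many triples $(G,\Gamma,F)$ and maps $p$ of bounded degree.
\end{definition}

No bound is imposed on the coefficients of $p$. By taking products of nilmanifolds, we see that applying a fixed continuous function to members of finitely many bounded families again gives a bounded family.

\subsection{Approximation in Gowers norms}
Let $s\ge2$. For a bounded Borel function $f$ on $\RR^n$ with bounded support, the Gowers norm is defined by
$$\|f\|_{U^s}^{2^s}=\int_{(\RR^n)^{s+1}}\prod_{\omega\in\{0,1\}^s}\mathcal{C}^{|\omega|}f\Big(u+\sum_{j=1}^s\omega_jh_j\Big)\,du\,dh_1\cdots dh_s,$$
where $\mathcal C$ is complex conjugation. It is a norm, it satisfies the Gowers--Cauchy--Schwarz inequality \cite{Go}, and it is unchanged when $f$ is multiplied by a character of $\RR^n$. For a function on $[N]=\{1,\ldots,N\}$, the norm $\|\cdot\|_{U^s[N]}$ is defined in the same way, with the integral replaced by the average over all parallelepipeds with vertices in $[N]$.

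\begin{theorem}[{\cite[Theorem 1.3]{GTZ}}]\label{T:GTZ}
Given $s\ge2$ and $\delta>0$, there are constants $c,C>0$ and a finite list of nilmanifolds with Riemannian metrics such that the following holds. If $H:[N]\to[-1,1]$ and $\|H\|_{U^s[N]}\ge\delta$, then
$$\Big|\frac1N\sum_{j=1}^NH(j)F(a^jb\Gamma)\Big|\ge c$$
for some $G/\Gamma$ in the list, some $a,b\in G$, and some complex-valued $C$-Lipschitz function $F$ on $G/\Gamma$ with $|F|\le1$.
\end{theorem}

We need a continuous version. Such a statement is known (see \cite{Ta}); we derive the form that we use by a suspension construction.

\begin{lemma}\label{L:inverse}
Let $Q\subset\RR^n$ be a cube, $s\ge2$ and $\delta>0$. There are $c_0>0$ and a bounded family $\cN_0$ of $[-1,1]$-valued nilfunctions on $\RR^n$ such that for every Borel $f:Q\to[-1,1]$ with $\|f1_Q\|_{U^s}\ge\delta$, some $\psi\in\cN_0$ satisfies $\int_Qf\psi\ge c_0$.
\end{lemma}

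\begin{proof}
We may assume that $Q=[0,1]^n$. For uniformly bounded functions on $Q$, convergence in $L^1$ implies convergence in $U^s$. So, after halving $\delta$, we may also assume that $f$ is continuous and supported in the interior of $Q$.

Let $N$ be large in terms of $f$, let $B_N=\{0,\ldots,N-1\}^n$, and put
$$\ell(u)=1+\sum_{i=1}^nu_i(2N)^{i-1}, \qquad N'=(2N)^n.$$
Define $H$ on $[N']$ by $H(\ell(m))=f(m/N)$ for $m\in B_N$, and $H=0$ elsewhere. For $m_1,\ldots,m_4\in B_N$, we have $\ell(m_1)+\ell(m_2)=\ell(m_3)+\ell(m_4)$ if and only if $m_1+m_2=m_3+m_4$. Thus $\ell$ matches the parallelepipeds in $B_N$ with those in $\ell(B_N)$. Passing to Riemann sums gives
$$\|H\|_{U^s[N']}^{2^s}\ge(1+o(1))2^{-n(s+1)}\delta^{2^s}.$$
We apply Theorem \ref{T:GTZ}. Taking real or imaginary parts, adjusting the sign, and using the Arzel\`a--Ascoli theorem, we obtain
\begin{equation}\label{E:corr}
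N^{-n}\sum_{m\in B_N}f(m/N)F(q_0(m)\Gamma)\ge c_1, \qquad q_0(u)=\exp(\ell(u)\log a)\,b.
\end{equation}
Here $F$ is continuous with values in $[-1,1]$, and both $c_1>0$ and a finite list containing $(G,\Gamma,F)$ depend only on $n,s,\delta$.

Let $\fg=\fg_0=\fg_1\supset\fg_2\supset\cdots$ be the lower central series. The polynomials $\sum_\alpha u^\alpha X_\alpha$ on $\RR^n$ with $X_\alpha\in\fg_{|\alpha|}$ form a finite-dimensional nilpotent Lie algebra $\fp$ under the pointwise bracket. Then $\cP=\exp\fp$ is a group of maps $\RR^n\to G$, and $q_0\in\cP$. The subgroup
$$\cP_\Gamma=\{q\in\cP:q(\ZZ^n)\subset\Gamma\}$$
is discrete, because elements of $\fp$ are determined by their values on a fixed finite subset of $\ZZ^n$. It contains $\exp(u^\alpha X)$ whenever $X\in\fg_{|\alpha|}\cap\log\Gamma$, so $\log\cP_\Gamma$ spans $\fp$. Hence $\cP_\Gamma$ is a lattice in $\cP$ (see \cite[Chapter II]{Ra}).

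Form $\tilde G=\RR^n\ltimes\cP$, where $(tqt^{-1})(u)=q(u+t)$. This group is nilpotent, since translations act unipotently on $\fp$. The subgroup $\tilde\Gamma=\ZZ^n\ltimes\cP_\Gamma$ is a lattice in it. Each point of $\tilde G/\tilde\Gamma$ can be written as $tq\tilde\Gamma$, where $t\in[0,1)^n$ is unique and $q\in\cP$ is unique up to right multiplication by $\cP_\Gamma$. Fix a continuous $\theta:\RR^n\to[0,1]$ with compact support in $(0,1)^n$ and $\int\theta=1/2$. Then
$$\tilde F(tq\tilde\Gamma)=\theta(t)F(q(0)\Gamma), \qquad t\in[0,1)^n,\ q\in\cP,$$
defines a continuous function on $\tilde G/\tilde\Gamma$. The map $x\mapsto(Nx)q_0$ from $\RR^n$ to $\tilde G$ is polynomial, of degree bounded in terms of $\tilde G$. So
$$\psi(x):=\tilde F((Nx)q_0\tilde\Gamma)=\theta(Nx-\lfloor Nx\rfloor)F(q_0(\lfloor Nx\rfloor)\Gamma)$$
belongs to a bounded family depending only on $n,s,\delta$. By \eqref{E:corr} and the uniform continuity of $f$, we have $\int_Qf\psi\ge c_1/4$ when $N$ is large.
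\end{proof}

\begin{corollary}\label{C:reg}
Let $Q\subset\RR^n$ be a cube, $s\ge2$ and $\delta>0$. There is a bounded family $\cN$ of $[0,1]$-valued nilfunctions on $\RR^n$ such that for every Borel $f:Q\to[0,1]$, some $\phi\in\cN$ satisfies $\|(f-\phi)1_Q\|_{U^s}\le\delta$.
\end{corollary}

\begin{proof}
Start with $\phi_0=0$. If $\|(f-\phi_j)1_Q\|_{U^s}>\delta$, choose $\psi\in\cN_0$ with $\int_Q(f-\phi_j)\psi\ge c_0$, and let $\phi_{j+1}$ be the truncation to $[0,1]$ of $\phi_j+(c_0/\vol Q)\psi$. Then
$$\int_Q(f-\phi_{j+1})^2\le\int_Q(f-\phi_j)^2-\frac{c_0^2}{\vol Q}.$$
So the process stops after a number of steps bounded independently of $f$.
\end{proof}

\subsection{Equidistribution of polynomial maps}
A \emph{horizontal character} of $G/\Gamma$ is a continuous homomorphism $\chi:G\to\RR$ with $\chi(\Gamma)\subset\ZZ$. There are countably many of them. For a real polynomial $P$, let $\|P\|$ be the largest absolute value of its coefficients other than the constant term. We call a sequence of polynomial maps $p_i:\RR^d\to G$ of bounded degree \emph{oscillating} if $\|\chi\circ p_i\|\to\infty$ for every nonzero horizontal character $\chi$.

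We use the following special case of \cite[Theorem 8.6]{GT}, in which all side lengths are equal. A suitable filtration is obtained by repeating each term of the lower central series sufficiently often.

\begin{theorem}\label{T:GT}
Fix a nilmanifold $G/\Gamma$, a smooth function $F$ on it, $d,D\ge1$ and $\delta>0$. There are $C>0$ and a finite set of nonzero horizontal characters with the following property. Suppose that $N$ is sufficiently large, that $p:\RR^d\to G$ is polynomial of degree at most $D$, and that
$$\Big|N^{-d}\sum_{m\in[N]^d}F(p(m)\Gamma)-\int_{G/\Gamma}F\Big|>\delta.$$
Then for some $\chi$ in the finite set, the coefficients of $\chi(p(m))=\sum_\alpha c_\alpha\binom m\alpha$ satisfy $\dist(c_\alpha,\ZZ)\le CN^{-|\alpha|}$ for all multi-indices $\alpha\ne0$.
\end{theorem}

\begin{lemma}\label{L:equi}
If $(p_i)$ is oscillating, then for every continuous compactly supported function $H$ on $\RR^d\times G/\Gamma$,
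$$\int_{\RR^d}H(x,p_i(x)\Gamma)\,dx\to\int_{\RR^d}\int_{G/\Gamma}H(x,\zeta)\,d\zeta\,dx.$$
\end{lemma}

\begin{proof}
By uniform approximation, it suffices to treat $H(x,\zeta)=1_Q(x)F(\zeta)$ with $Q$ a cube and $F$ smooth. An invertible affine change of variable preserves oscillation, so we take $Q=[0,1]^d$. Suppose that
$$\Big|\int_QF(p_i(x)\Gamma)\,dx-\int_{G/\Gamma}F\Big|>\delta$$
for infinitely many $i$, and fix such an $i$. Theorem \ref{T:GT} applies to $p_i(\cdot/N)$ for all large $N$, and gives the same $\chi$ for infinitely many $N$. For $\alpha\ne0$, as $N\to\infty$ we have $c_\alpha\to0$, while $N^{|\alpha|}c_\alpha$ tends to $\alpha!$ times the coefficient of $x^\alpha$ in $\chi\circ p_i$. Hence $\|\chi\circ p_i\|\le C$. Since $\chi$ lies in a fixed finite set, this contradicts oscillation.
\end{proof}

The next lemma is a sequential form of the factorization theorem in \cite{GT}.

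\begin{lemma}\label{L:factor}
Let $p_i:\RR^d\to G$ be polynomial maps of bounded degree. After passing to a subsequence, we can write
$$p_i(x)\Gamma=\sigma_i(x)p_i'(x)\Gamma,$$
where the continuous maps $\sigma_i:\RR^d\to G$ converge locally uniformly, the maps $p_i'$ take values in a closed connected subgroup $G'$ in which $\Gamma'=G'\cap\Gamma$ is a lattice, and $(p_i')$ is oscillating with respect to $G'/\Gamma'$.
\end{lemma}

\begin{proof}
We use induction on $\dim G$. If $(p_i)$ is oscillating, and in particular if $G$ is trivial, take $G'=G$. Otherwise $\|\chi\circ p_i\|$ is bounded along a subsequence, for some nonzero horizontal character $\chi$. The group $\chi(\Gamma)$ is nonzero. So after multiplying each $p_i$ on the right by an element of $\Gamma$, we may assume that $\chi(p_i(0))$ is bounded too. Passing to a further subsequence, we may assume that the polynomials $\chi\circ p_i$ converge. Choose $X\in\fg$ with $\chi(\exp X)=1$, and write
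$$p_i(x)=\exp\big(\chi(p_i(x))X\big)\,\tilde p_i(x).$$
The first factor converges locally uniformly, and the $\tilde p_i$ are polynomial maps of bounded degree into $\ker\chi$. This subgroup is connected, and it meets $\Gamma$ in a lattice because $\chi(\Gamma)$ is discrete. The induction hypothesis applies to $(\tilde p_i)$.
\end{proof}

\section{The construction of admissible lattices}\label{S:3}

Here we introduce a measure on the lattices through a point, state the equidistribution property of this measure, and derive from it the results of the introduction.

\subsection{Lattices through a given point}
Let $M$ be the Euclidean space of real $n\times n$ matrices, with Lebesgue measure $dg$. For $\kappa,z\in\RR^n$ with $\kappa\ne0$, put
$$M(\kappa,z)=\{g\in M:g\kappa=z\},$$
and let $\nu_{\kappa,z}$ be $|\kappa|^{-n}$ times the Euclidean measure on this affine subspace of dimension $n^2-n$. By Fubini's theorem, for nonnegative Borel functions $\Phi$ and $f$,
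\begin{equation}\label{E:fubini}
\int_M\Phi(g)f(g\kappa)\,dg=\int_{\RR^n}f(z)\nu_{\kappa,z}(\Phi)\,dz.
\end{equation}
For a bounded Borel function $\Phi$ with compact support in $\GL_n(\RR)$ and for $y\ne0$, define
$$D_y(\Phi)=\sum_{k\in\ZZ^n\setminus\{0\}}\nu_{k,y}(\Phi), \qquad I(\Phi)=\int_M\frac{\Phi(g)}{|\det g|}\,dg.$$
The sum has only finitely many nonzero terms. For a Borel set $E\subset\RR^n$, let $N_E(g)$ be the number of $k\in\ZZ^n\setminus\{0\}$ with $gk\in E$. If $\Phi\ge0$, then \eqref{E:fubini} gives
\begin{equation}\label{E:count}
\int_M\Phi(g)N_E(g)\,dg=\int_ED_y(\Phi)\,dy.
\end{equation}

Given a compact set $\Omega\subset\GL_n(\RR)$ and $L\ge1$, an \emph{$(\Omega,L)$-weight} is an $L$-Lipschitz function $M\to[0,L]$ that vanishes outside $\Omega$.

\begin{proposition}\label{P:main}
Let $n\ge3$, let $\Omega\subset\GL_n(\RR)$ be compact, let $V\subset\ZZ^n\setminus\{0\}$ be finite, and let $L\ge1$ and $\eta>0$. There is $T_*>0$ such that
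$$|D_y(\Phi)-I(\Phi)|\le\eta$$
for every $y$ with $|y|\ge T_*$ and every function
\begin{equation}\label{E:Phi}
\Phi(g)=w(g)\prod_{v\in V}f_v(gv),
\end{equation}
where $w$ is an $(\Omega,L)$-weight and the $f_v:\RR^n\to[0,1]$ are Borel.
\end{proposition}

The essential point is that $T_*$ does not depend on the functions $f_v$. We take the proposition for granted until Section \ref{S:4}.

\subsection{The function $\Psi$}
Fix $\eps\in(0,1)$, and put $\beta=\eps/8$. Then
\begin{equation}\label{E:beta}
(1-\eps/10)^{-2}\le1+\eps/4, \qquad (1+\eps/4)(1-\eps/2)\le1-2\beta.
\end{equation}

We first choose a weight. Take an open subset of $\SL_n(\RR)$ that maps injectively onto a set of full measure in $\SL_n(\RR)/\SL_n(\ZZ)$. Let $h$ be distributed on it according to normalized Haar measure, and let $\tau$ be independent of $h$ and uniform on $(1-\eps/10,1)$. The matrix $\tau^{1/n}h$ has a continuous positive density on an open subset of $M$. By Siegel's mean value theorem \cite{Si}, the expectation of $N_E(\tau^{1/n}h)$ is at most $(1-\eps/10)^{-1}\vol E$. Choose a compactly supported Lipschitz function that lies between $0$ and this density and has integral at least $1-\eps/10$, and normalize it. We obtain an $(\Omega,L)$-weight $w_0$, for some $L$ and some compact $\Omega\subset\{1-\eps/10\le\det g\le1\}$, such that
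\begin{equation}\label{E:siegel}
\int_Mw_0=1, \qquad \int_Mw_0N_E\le(1+\eps/4)\vol E \quad\text{for every Borel set } E.
\end{equation}

For $R\ge1$, the set
$$V(R)=\{k\in\ZZ^n\setminus\{0\}:|gk|<R\text{ for some }g\in\Omega\}$$
is finite. For $j\ge1$, let $\Theta_j(R)\ge2R$ be a valid choice of $T_*$ in Proposition \ref{P:main} for the data
$$\Omega, \qquad V(R), \qquad L_j=L(1+e^{j^2}), \qquad \eta_j=\beta^{j+1}/3.$$
We also put $\eta_0=\beta/3$. Let $T_0=0$ and $T_1=1$. For $j\ge1$, let $T_{j+1}$ be the result of applying $\Theta_j$ to $T_j$ a total of $\lceil2/\eta_j\rceil$ times. Finally, define
$$\Psi(T)=T_{j+2} \qquad\text{for } T_j\le T<T_{j+1}.$$

\subsection{The surviving lattices}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $S$ satisfy \eqref{E:hyp}. After enlarging $S$ by a set of volume at most $\eps/2$, we may assume that $S$ is open and that
\begin{equation}\label{E:blocks}
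\vol S[T_j,T_{j+2})\le1-\eps/2, \qquad \forall j\ge0.
\end{equation}
Let $Z\subset\Omega$ be any set of Hausdorff dimension less than $n^2$. It suffices to find $g\in\Omega\setminus Z$ with $N_S(g)=0$.

We first build $Z$ into the weight. Choose $\gamma\in(0,1)$ with $\dim Z<n^2-\gamma$. For any $\lambda\in(0,1)$, we can cover $Z$ by countably many open balls $B_i\subset M$ whose radii satisfy $\sum r_i^{n^2-\gamma}\le\lambda$. For $j\ge1$, the set $J_j=\{i:r_i\ge e^{-j^2}\}$ is finite. Put
$$w_j(g)=w_0(g)\min\big(\{1\}\cup\{r_i^{-1}\dist(g,B_i):i\in J_j\}\big).$$
Then $w_j$ is an $(\Omega,L_j)$-weight that vanishes on $B_i$ for $i\in J_j$, and $w_0\ge w_1\ge\cdots$. For $j\ge0$, the difference $w_j-w_{j+1}$ vanishes outside the doubles of the balls with $r_i<e^{-j^2}$. Its integral is therefore at most $C\lambda e^{-\gamma j^2}$, where $C$ depends only on $n$ and $L$. We fix $\lambda$ so small that
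\begin{equation}\label{E:weights}
\int_M(w_j-w_{j+1})\le\eta_j, \qquad \forall j\ge0.
\end{equation}

Next we locate annuli in which $S$ is very small. For $j\ge1$, the iterates of $\Theta_j$ divide $[T_j,T_{j+1})$ into at least $2/\eta_j$ intervals. By \eqref{E:blocks}, one of them, say $[R_j,R_j')$ with $R_j'=\Theta_j(R_j)$, satisfies
\begin{equation}\label{E:gap}
\vol S[R_j,R_j')\le\eta_j/2.
\end{equation}
Define
$$A_j=\{g\in\Omega:N_{S[0,R_j)}(g)=0\}, \qquad a_j=\int_{A_j}w_j.$$
The sets $A_j$ decrease, and they are compact because $S[0,R_j)$ is open. We claim that
\begin{equation}\label{E:claim}
a_j\ge\beta^j, \qquad \forall j\ge1.
\end{equation}

Since $R_1<T_2$, it follows from \eqref{E:siegel}, \eqref{E:blocks}, \eqref{E:weights} and \eqref{E:beta} that
$$a_1\ge1-(1+\eps/4)(1-\eps/2)-\eta_0\ge\beta.$$
Now let $j\ge1$, and write $E=S[R_j,R_j')$ and $E'=S[R_j',R_{j+1})$. Then
\begin{equation}\label{E:indicator}
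1_{A_{j+1}}\ge1_{A_j}-N_E-1_{A_j}N_{E'}.
\end{equation}
By \eqref{E:siegel} and \eqref{E:gap}, we have $\int w_jN_E\le\eta_j$. The function $\Phi_j=w_j1_{A_j}$ has the form \eqref{E:Phi}, with $V=V(R_j)$ and $f_v=1-1_{S[0,R_j)}$. Moreover $I(\Phi_j)\le(1+\eps/4)a_j$. All points of $E'$ have norm at least $\Theta_j(R_j)$, and $E'\subset S[T_j,T_{j+2})$. Hence
\begin{align*}
\int_M\Phi_jN_{E'}&=\int_{E'}D_y(\Phi_j)\,dy && \text{(by \eqref{E:count})}\\
&\le\big((1+\eps/4)a_j+\eta_j\big)\vol E' && \text{(by Proposition \ref{P:main})}\\
&\le(1-2\beta)a_j+\eta_j. && \text{(by \eqref{E:blocks} and \eqref{E:beta})}
\end{align*}
Integrating \eqref{E:indicator} against $w_j$ and using \eqref{E:weights}, we get
$$a_{j+1}\ge2\beta a_j-3\eta_j=2\beta a_j-\beta^{j+1}.$$
So \eqref{E:claim} follows by induction.

By \eqref{E:claim}, the decreasing compact sets $A_j\setminus\bigcup_{i\in J_j}B_i$ are nonempty. Any point $g$ of their intersection lies outside $Z$ and satisfies $N_S(g)=0$.
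\end{proof}

\begin{proof}[Proof of Corollary \ref{C:div}]
Let $\Psi$ correspond to $\eps=1/2$. Choose integers $0=m_0<m_1<\cdots$ with increasing differences such that $2^{m_{i+1}}\ge\Psi(2^{m_i})$, and put
$$\varphi_m=\frac1{(i+1)(m_{i+1}-m_i)} \qquad\text{for } m_i\le m<m_{i+1}.$$
This sequence is nonincreasing, and its sum diverges. If $2^{m_i}\le T<2^{m_{i+1}}$, then $\Psi(T)\le2^{m_{i+2}}$, and so $\vol S_l[T,\Psi(T))=O_l(1/(i+1))$. By removing a bounded part of $S_l$, we thus obtain a set $S_l'$ with $\vol S_l'[T,\Psi(T))\le2^{-l-1}$ for all $T\ge0$. The first assertion follows from Theorem \ref{T:main} applied to $\bigcup_lS_l'$. Finally, if $\Lambda\cap S_l$ is finite, then $N\Lambda$ is $S_l$-admissible for all large integers $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:dual}]
Choose positive integers $\lambda_j$ with $\lambda_{j+1}>\Psi(\lambda_j+1)+1$, and let $y_j=(\lambda_j,0,\ldots,0)$. Each annulus $T\le|y|<\Psi(T)$ meets at most one of the unit balls centered at the $y_j$. By Weyl's theorem \cite{We}, the set $Z$ of $\xi\in\RR^n$ for which $(\xi\cdot y_j)_j$ is not equidistributed modulo $1$ is null. Let $U$ be an open set of volume at most $c/2$ containing $\bigcup_{m\ge1}mZ$. Let $S$ be the union of $U$ and the open balls of radius $r$ centered at the $y_j$, where $r<1$ is such that each ball has volume at most $c/2$.

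If $\Lambda^*$ has a nonzero point in $Z$, then it has infinitely many points in $U$. Otherwise $(y_j)$ is equidistributed in $\RR^n/\Lambda$ by Weyl's criterion, and infinitely many of the balls meet $\Lambda$.
\end{proof}

\section{Proof of Proposition \ref{P:main}}\label{S:4}

Fix $n\ge3$, $\Omega$, $V$ and $L$. The factors in \eqref{E:Phi} belonging to multiples of one primitive vector can be combined into a single factor, and factors equal to $1$ can be added. So we may assume that $V$ consists of $s+1$ pairwise nonparallel vectors, where $s\ge2$. Let $Q\subset\RR^n$ be a cube containing $gv$ for all $g\in\Omega$ and $v\in V$.

We begin by writing $D_y$ as a Riemann sum for $I$. Let $\Phi$ be a bounded Borel function vanishing outside $\Omega$, and let $y=Tz$ with $T>0$ and $|z|=1$. Since $\nu_{T\kappa,Tz}=T^{-n}\nu_{\kappa,z}$, we have
\begin{equation}\label{E:sum}
D_y(\Phi)=T^{-n}\sum_{k\ne0}\nu_{k/T,z}(\Phi).
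\end{equation}
The number $\nu_{\kappa,z}(\Phi)$ vanishes unless $\kappa$ lies in the compact set
$$\cK=\{\kappa:|g\kappa|=1\text{ for some }g\in\Omega\}\subset\RR^n\setminus\{0\},$$
and it is $O(\sup|\Phi|)$ uniformly in $\kappa$ and $z$. On the other hand,
\begin{equation}\label{E:int}
I(\Phi)=\int_{\RR^n}\nu_{\kappa,z}(\Phi)\,d\kappa.
\end{equation}
To see this, first let $\Phi\ge0$ be continuous with compact support in $\GL_n(\RR)$. Integrating \eqref{E:fubini} over $\kappa$ gives \eqref{E:int} for almost every $z\in\RR^n$. The right side is continuous in $z\ne0$, so \eqref{E:int} holds for every $z\ne0$. Its two sides thus define the same Radon measure on $\GL_n(\RR)$, and the identity extends to Borel functions.

Our first lemma is an estimate of generalized von Neumann type.

\begin{lemma}\label{L:vN}
For every $\eta>0$ there are $\delta,T'>0$ with the following property. Let $\Phi$ be given by \eqref{E:Phi}, where $w$ is an $(\Omega,L)$-weight and the $f_v:\RR^n\to[-1,1]$ are Borel functions vanishing outside $Q$. If $\min_v\|f_v\|_{U^s}\le\delta$, then $|I(\Phi)|\le\eta$, and $|D_y(\Phi)|\le\eta$ whenever $|y|\ge T'$.
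\end{lemma}

\begin{proof}
Write $V=\{v_0,\ldots,v_s\}$, where $f=f_{v_0}$ satisfies $\|f\|_{U^s}\le\delta$. For $\rho>0$, let $\cK_\rho$ be the set of points of $\cK$ at distance at least $\rho$ from every plane spanned by two elements of $V$. As $n\ge3$, each such plane lies in a hyperplane. So the points of $\cK\setminus\cK_\rho$ contribute $O(\rho)$ to \eqref{E:int}, and also to \eqref{E:sum} when $T\ge1/\rho$. Fix $\rho\in(0,1)$ so that these contributions are at most $\eta/2$. It remains to show that $\nu_{\kappa,z}(\Phi)\to0$ as $\delta\to0$, uniformly in $\Phi$, $\kappa\in\cK_\rho$ and $z$. Below we write $\nu=\nu_{\kappa,z}$, and implied constants depend only on $\Omega,V,L,\rho$.

For $1\le j\le s$, the vectors $\kappa,v_0,v_j$ are linearly independent. By the compactness of $\cK_\rho$, there is $\xi_j\in\RR^n$ with
$$\xi_j\cdot\kappa=0, \qquad \xi_j\cdot v_j=0, \qquad \xi_j\cdot v_0=1, \qquad |\xi_j|\ll1.$$
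Let $r\in(0,1)$, and let $h_1,\ldots,h_s$ be independent and uniform in $[-r,r]^n$. The matrix $X_h=\sum_jh_j\xi_j^{\mathsf T}$ has norm $O(r)$ and annihilates $\kappa$, so translation by $X_h$ preserves $\nu$. Since $w$ is Lipschitz with bounded support,
$$\nu(\Phi)=\int w(g)\,\mathbb E_h\prod_{j=0}^sf_{v_j}((g+X_h)v_j)\,d\nu(g)+O(r).$$
The factor with $j=0$ is $f(gv_0+h_1+\cdots+h_s)$, and for $j\ge1$ the $j$-th factor does not depend on $h_j$. By $s$ applications of the Cauchy--Schwarz inequality, the expectation is at most $B(gv_0)^{1/2^s}$ in absolute value, where
$$B(u)=\mathbb E_{h^{(0)},h^{(1)}}\prod_{\omega\in\{0,1\}^s}f\Big(u+\sum_{j=1}^sh_j^{(\omega_j)}\Big)\ge0$$
and $h^{(0)},h^{(1)}$ are independent copies of $h$. The vectors $\kappa$ and $v_0$ are linearly independent, uniformly on $\cK_\rho$. So the image of the measure $w\,d\nu$ under $g\mapsto gv_0$ has density $O(1)$ and total mass $O(1)$. H\"older's inequality now gives
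\begin{equation}\label{E:holder}
|\nu(\Phi)|\ll r+\Big(\int_{\RR^n}B(u)\,du\Big)^{1/2^s}.
\end{equation}

Let $b$ be the density of $h_1^{(1)}-h_1^{(0)}$. Then
$$\int B(u)\,du=\int\prod_{\omega\in\{0,1\}^s}f\Big(u+\sum_j\omega_jt_j\Big)\prod_jb(t_j)\,du\,dt_1\cdots dt_s.$$
The Fourier transform of $b$ is nonnegative and has integral $b(0)=(2r)^{-n}$. We expand each $b(t_j)$ by Fourier inversion, and write
$$e^{2\pi i\theta_j\cdot t_j}=e^{2\pi i\theta_j\cdot(u+t_j)}e^{-2\pi i\theta_j\cdot u}.$$
For fixed frequencies $\theta_j$, the integral becomes a Gowers inner product of copies of $f$ multiplied by characters. Hence $\int B\le(2r)^{-ns}\delta^{2^s}$. By \eqref{E:holder}, we get $|\nu(\Phi)|\ll r+r^{-ns/2^s}\delta$. Choosing first $r$ and then $\delta$ small completes the proof.
\end{proof}

The next lemma is the reason for letting the determinant vary. Its analogue on $\SL_n(\RR)$ is false, since the coordinates of $g^{-1}z$ are polynomials there.

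\begin{lemma}\label{L:poly}
Let $P$ be a nonconstant polynomial on $M$, and let $z\ne0$. Then for almost every $\kappa\in\RR^n$, the restriction of $P$ to $M(\kappa,z)$ is nonconstant.
\end{lemma}

\begin{proof}
The set $E$ of $\kappa\ne0$ for which $P$ has a constant value $c(\kappa)$ on $M(\kappa,z)$ is closed in $\RR^n\setminus\{0\}$. Suppose that it has positive measure. If $\kappa,\kappa'\in E$ are linearly independent, then some matrix maps both of them to $z$, and so $c(\kappa)=c(\kappa')$. Given any two points of $E$, there is a third that is parallel to neither. Thus $c$ is constant on $E$. It follows that $P$ is constant on
$$\{g\in\GL_n(\RR):g^{-1}z\in E\}.$$
This set has positive measure, because $g\mapsto g^{-1}z$ is a submersion onto $\RR^n\setminus\{0\}$. Hence $P$ is constant, contrary to the assumption.
\end{proof}

\begin{lemma}\label{L:nil}
Let $\cN'$ be a bounded family of nilfunctions on $M$. Then
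$$D_y(w\phi)-I(w\phi)\to0 \qquad\text{as } |y|\to\infty,$$
uniformly over $\phi\in\cN'$ and all $(\Omega,L)$-weights $w$.
\end{lemma}

\begin{proof}
Take any sequences $\Phi_i=w_i\phi_i$ of this form and $y_i=t_iz_i$ with $|z_i|=1$ and $t_i\to\infty$. It is enough to show that $D_{y_i}(\Phi_i)-I(\Phi_i)\to0$ along a subsequence. We may assume that $z_i\to z$, that $w_i\to w$ uniformly, and that $\phi_i(g)=F(p_i(g)\Gamma)$ with $(G,\Gamma,F)$ fixed. Apply Lemma \ref{L:factor} to $(p_i)$, let $\sigma=\lim\sigma_i$, and put
$$H(g,h\Gamma')=w(g)F(\sigma(g)h\Gamma), \qquad \bar\Phi(g)=\int_{G'/\Gamma'}H(g,\zeta)\,d\zeta.$$
The function $H$ is continuous on $M\times G'/\Gamma'$, and it vanishes for $g\notin\Omega$. Since $G'/\Gamma'$ is compact,
\begin{equation}\label{E:unif}
\sup_{g\in M}|\Phi_i(g)-H(g,p_i'(g)\Gamma')|\to0.
\end{equation}
Lemma \ref{L:equi} therefore gives
\begin{equation}\label{E:Ilim}
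I(\Phi_i)\to I(\bar\Phi).
\end{equation}

By a diagonal argument, we may also assume that for each nonzero horizontal character $\chi$ of $G'/\Gamma'$, the polynomials
$$\frac{\chi\circ p_i'-\chi(p_i'(0))}{\|\chi\circ p_i'\|}$$
converge to a polynomial $P_\chi$. It is nonconstant, as $\|P_\chi\|=1$. By Lemma \ref{L:poly}, for almost every $\kappa\ne0$ none of the countably many $P_\chi$ is constant on $M(\kappa,z)$.

Fix such a $\kappa$, and let $\kappa_i=\lfloor t_i\kappa\rfloor/t_i$. Then $(\kappa_i,z_i)\to(\kappa,z)$. So for large $i$ there are affine isometries $\iota_i:\RR^{n^2-n}\to M(\kappa_i,z_i)$ converging to an affine isometry $\iota:\RR^{n^2-n}\to M(\kappa,z)$. For each nonzero $\chi$,
$$\frac{\|\chi\circ p_i'\circ\iota_i\|}{\|\chi\circ p_i'\|}\to\|P_\chi\circ\iota\|>0.$$
Thus the sequence $(p_i'\circ\iota_i)$ is oscillating. By \eqref{E:unif}, the uniform continuity of $H$, and Lemma \ref{L:equi},
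$$\nu_{\kappa_i,z_i}(\Phi_i)=|\kappa|^{-n}\int_{\RR^{n^2-n}}H\big(\iota(x),p_i'(\iota_i(x))\Gamma'\big)\,dx+o(1)\to\nu_{\kappa,z}(\bar\Phi).$$

Finally, \eqref{E:sum} can be written as
$$D_{y_i}(\Phi_i)=\int_{\RR^n}\nu_{\lfloor t_i\kappa\rfloor/t_i,\,z_i}(\Phi_i)\,d\kappa,$$
where the integrand is taken to be $0$ if $\lfloor t_i\kappa\rfloor=0$. The integrands are uniformly bounded and vanish outside a fixed bounded set. By dominated convergence and \eqref{E:int}, we obtain $D_{y_i}(\Phi_i)\to I(\bar\Phi)$. Together with \eqref{E:Ilim}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
Let $\delta$ and $T'$ be given by Lemma \ref{L:vN} with $\eta/(3s+3)$ in place of $\eta$, and let $\cN$ be given by Corollary \ref{C:reg} for $Q$, $s$ and $\delta$. The functions
$$g\mapsto\prod_{v\in V}\phi_v(gv), \qquad \phi_v\in\cN,$$
form a bounded family $\cN'$ of nilfunctions on $M$. By Lemma \ref{L:nil}, there is $T_*\ge T'$ such that
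\begin{equation}\label{E:final}
|D_y(w\phi)-I(w\phi)|\le\eta/3
\end{equation}
whenever $|y|\ge T_*$, $\phi\in\cN'$ and $w$ is an $(\Omega,L)$-weight.

Now let $\Phi$ be as in \eqref{E:Phi}, and let $|y|\ge T_*$. Choose $\phi_v\in\cN$ with $\|(f_v-\phi_v)1_Q\|_{U^s}\le\delta$, and put $\phi(g)=\prod_v\phi_v(gv)$. Only the values of $f_v$ and $\phi_v$ on $Q$ affect $\Phi$ and $w\phi$. Replacing the factors one at a time, we express $\Phi-w\phi$ as a sum of $s+1$ functions to which Lemma \ref{L:vN} applies. Hence
$$|D_y(\Phi)-D_y(w\phi)|\le\eta/3, \qquad |I(\Phi)-I(w\phi)|\le\eta/3.$$
Combining these bounds with \eqref{E:final} gives $|D_y(\Phi)-I(\Phi)|\le\eta$.
\end{proof}

\end{document}
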